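# HEEGAARD SPLITTINGS OF ONCE-PUNCTURED TORUS BUNDLES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Waldhausen showed that the 3-sphere has just one Heegaard surface of each genus, up to isotopy [21]. For hyperbolic 3-manifolds, complete classifications of this kind are rare. The Heegaard surfaces of a cusped manifold can be listed up to any given genus [12], but the list may contain repetitions, and it says nothing about irreducible surfaces of higher genus. The best known family that is understood in every genus is that of two-bridge knot exteriors, by a theorem of Kobayashi [10]. Here we solve the classification problem for all hyperbolic once-punctured torus bundles over the circle.

Throughout, $F$ is a compact torus with one boundary curve, and $M$ is the $F$-bundle over the circle with monodromy $\phi\in SL(2,\mathbb Z)$, where $|\mathrm{tr}\,\phi|>2$. Up to sign and conjugacy, $\phi$ is a positive word in
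$$L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
This word contains both letters, and is unique up to cyclic permutation.

**Theorem 1.** *For each $g\ge 3$, the bundle $M$ has exactly one Heegaard surface of genus $g$, up to isotopy. The number of genus two Heegaard surfaces is two if the word of $\phi$ is $LR$, one if it is $LR^n$ or $L^nR$ with $n\geq 2$, and zero otherwise.*

In particular, every Heegaard surface of genus at least four is stabilised. Also, with just two exceptions (the figure-eight knot exterior and its sister), $M$ has a unique irreducible Heegaard splitting.

The genus two case was already understood. Sakuma [17] showed that any unknotting tunnel of $M$ is an edge of the *monodromy triangulation* of Floyd and Hatcher [7]; see also Baker, Johnson and Klodginski [2]. The figure-eight knot exterior is covered in all genera by [10]. For the other bundles, the statement for $g\geq3$ is, to my knowledge, new. The closest related results are those of Cooper and Scharlemann [5], who classified the irreducible splittings of closed torus bundles with Anosov monodromy, and of Bachman and Schleimer [1], who showed that a splitting of a closed surface bundle is standard if its genus is small compared with the translation distance of the monodromy. Theorem 1 places no restriction on the genus.

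We will prove a more explicit version of Theorem 1. For a finite set $E$ of disjoint properly embedded arcs in $M$, let $V(E)$ be a regular neighbourhood of $\partial M\cup E$, let $X(E)$ be the closure of its complement, and let $H(E)=\partial X(E)$. A set of edges of the monodromy triangulation is *basic* if it consists of the edges forming two sides of a single face. So, it has one element if these two sides are identified in $M$, and two elements otherwise.

**Theorem 2.** *If $E$ is basic, then $H(E)$ is a Heegaard surface for $M$. Every Heegaard surface for $M$ is obtained from one of these by isotopy and a (possibly empty) sequence of stabilisations.*

Lackenby proved that the monodromy triangulation is the canonical decomposition of $M$ [11], and so its edges are geodesics. Hence, every irreducible splitting of $M$ is given by a system of geodesic tunnels.

The classification passes to most of the closed manifolds $M(\alpha)$ obtained by Dehn filling. A Heegaard surface for $M(\alpha)$ is *horizontal* if it is the union of an essential surface in $M$ and an annulus containing the core of the attached solid torus. The essential surfaces in $M$ were listed in [6] and [7]. We do not orient our Heegaard surfaces.

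**Theorem 3.** *For all but finitely many slopes $\alpha$, the following hold.*

*(i) Each irreducible Heegaard surface for $M(\alpha)$ is isotopic to a horizontal surface or to some $H(E)$ with $E$ basic.*

*(ii) Suppose that $|\mathrm{tr}\,\phi|>3$, and that $\alpha$ has intersection number at least two with each boundary slope of $M$. Then $M(\alpha)$ has the same Heegaard genus as $M$, and any two Heegaard surfaces for $M(\alpha)$ of equal genus are isotopic.*

Since there are only finitely many boundary slopes [8], part (ii) applies to infinitely many fillings of each such bundle. We do not determine the finite set of exceptions, nor which horizontal surfaces are irreducible.

The main new ingredient is a description of the closed normal surfaces in the monodromy triangulation. Call a closed surface *even* if it meets each edge an even number of times. Any separating surface transverse to the edges is even, as $\partial M$ is connected. Call a set $E$ of edges *independent* if at most one of the three sides of each face lies in $E$. Equivalently, $E$ has no basic subset.

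**Theorem 4.** *Any even normal surface in the monodromy triangulation is normally isotopic to a disjoint union $H(E_1)\cup\dots\cup H(E_n)$, where $E_1\subseteq\dots\subseteq E_n$ are independent sets of edges. No even almost normal surface contains an octagon.*

The proofs run as follows. In each tetrahedron, two of the three pairs of opposite edges are identified. This forces the edge weights of a surface to obey a maximum principle, which gives Theorem 4. By work of Rubinstein [16] and Stocking [20], a strongly irreducible Heegaard surface can be made almost normal. Theorem 4 then reduces the problem to the surfaces $H(E)$, and we show that $X(E)$ can be a handlebody only when $E$ has a basic subset. The plan of classifying splittings through the almost normal surfaces of a layered triangulation was used by Jaco and Rubinstein for lens spaces [9].

## 2. The edges of the monodromy triangulation

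We recall the construction of [7], in a form that displays the edges as arcs in fibres.

Obtain $F$ from $\mathbb R^2/\mathbb Z^2$ by replacing the origin with its circle of directions, so that $SL(2,\mathbb Z)$ acts on $F$. Each slope $s\in\mathbb Q\cup\{\infty\}$ is represented by a straight properly embedded arc $\ell_s$. Two slopes are *adjacent* if their primitive vectors form a basis of $\mathbb Z^2$. This happens exactly when their arcs are disjoint. Joining adjacent slopes by geodesics gives the Farey tessellation of the hyperbolic plane.

The map $\phi$ translates along an axis with irrational endpoints. This axis passes through a sequence of Farey triangles $T_i$ ($i\in\mathbb Z$), indexed so that $\phi(T_i)=T_{i+m}$ for some $m>0$. Let $\mathcal S$ be the set of their vertices. Two sides of $T_i$ cross the axis, and these are shared with $T_{i-1}$ and $T_{i+1}$. The third side lies to the left or to the right of the axis. Recording which, for $T_1,\dots,T_m$, gives the word of $\phi$. The third sides form two bi-infinite paths, one on each side of the axis, and these pass through all of $\mathcal S$. Hence, the numbers of $\phi$-orbits in $\mathcal S$ on the two sides of the axis are the numbers of occurrences of the two letters.

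View $M$ as the quotient of $F\times\mathbb R$ by $(z,t)\mapsto(\phi(z),t+m)$. For $s\in\mathcal S$, the indices $i$ with $s\in T_i$ form a finite set of consecutive integers. Let $I_s$ be the real interval that they span. The rectangles $\ell_s\times I_s$ are disjoint, because if $I_s$ meets $I_{s'}$, then $s$ and $s'$ lie in a common triangle. Collapse each rectangle vertically to an arc. This does not alter the homeomorphism type of $M$, and it turns each block $F\times[i,i+1]$ into a truncated tetrahedron. These tetrahedra form the monodromy triangulation. It has the following properties.

- Its edges correspond to the $\phi$-orbits in $\mathcal S$.
- The three sides of each face correspond to the vertices of some $T_i$, and every $T_i$ arises in this way.
- If $T_i=\{a,b,c\}$ and $T_{i+1}=\{a,b,d\}$, then the three pairs of opposite edges of the tetrahedron between them have slopes $(a,a)$, $(b,b)$ and $(c,d)$.
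- For any equivariant choice of heights $t_s\in I_s$, the edges are simultaneously isotopic to the images of the arcs $\ell_s\times\{t_s\}$.

**Lemma 5.** *(i) Adjacent slopes in $\mathcal S$ lie in a common $T_i$.*

*(ii) The edge with slope $s$ forms a basic set on its own if and only if the orbit of $s$ contains every element of $\mathcal S$ on its side of the axis. In this case, $s$ and $\phi(s)$ are adjacent.*

*Proof.* The union of the $T_i$ is convex. A Farey edge joining two of its vertices therefore lies in it, and so is a side of some $T_i$. This proves (i).

Suppose that $s$ and $\phi^k(s)$ are vertices of some $T_i$, where $k\geq1$. The points $\phi^j(s)$ occur in order along one of the two open arcs at infinity bounded by the ends of the axis. If $k\geq2$, the Farey edge from $s$ to $\phi^k(s)$ would cross its image under $\phi$. So $k=1$. Every point of this open arc outside the orbit of $s$ is then separated from the axis by a Farey edge joining some $\phi^j(s)$ to $\phi^{j+1}(s)$. Such a point is not in $\mathcal S$.

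Conversely, some $T_i$ has two vertices on any given side of the axis. If there is only one orbit on that side, these vertices represent the same edge of $M$. $\square$

So, the number of basic sets with one element equals the number of letters that occur exactly once in the word of $\phi$.

## 3. Normal and almost normal surfaces

A closed embedded surface is *normal* if it meets each tetrahedron in triangles and squares. It is *almost normal* if it has, in addition, exactly one exceptional piece. This piece is either an octagon, or two normal discs joined by a tube parallel to an edge. A normal surface is determined, up to normal isotopy, by the number of times it meets each edge.

If $E$ is independent, then $H(E)$ is normal. Indeed, no two edges of a tetrahedron that lie in $E$ share an ideal vertex. So, $H(E)$ meets the tetrahedron in one square around each such edge, and one triangle at each remaining ideal vertex. It misses the edges in $E$, and meets every other edge twice.

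*Proof of Theorem 4.* Let $S$ be an even surface that is either normal, or almost normal with an octagon. For each edge $e$, let $u(e)$ be the integer $|S\cap e|/2$. We also regard $u$ as a $\phi$-invariant function on $\mathcal S$. It takes only finitely many values.

Consider the tetrahedron between consecutive triangles $\{a,b,c\}$ and $\{a,b,d\}$. The numbers of points of $S$ on its three pairs of opposite edges are
$$4u(a),\qquad 4u(b),\qquad 2u(c)+2u(d).$$
A triangle contributes $(1,1,1)$ to this triple. In some order, a square contributes $(2,2,0)$ and an octagon contributes $(4,2,2)$. The squares in a tetrahedron are all parallel, and a tetrahedron containing an octagon has no squares.

So, if the tetrahedron has no octagon, the largest entry of the triple occurs at least twice. If it has an octagon, then two entries are equal, and the third exceeds them by two. As $4u(a)$ and $4u(b)$ cannot differ by two, an octagon forces
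$$u(a)=u(b),\qquad u(c)+u(d)=2u(a)+1.\tag{1}$$
If $u(a)>u(b)$, there is therefore no octagon in this tetrahedron, and the first and third entries are equal. That is,
$$u(a)>u(b)\quad\Longrightarrow\quad u(c)+u(d)=2u(a).\tag{2}$$

*Claim.* The maximum of $u$ over the vertices of any $T_i$ is attained at least twice.

Call a triangle *peaked* if this fails. If there are peaked triangles, choose one whose maximum is as large as possible, and let $a$ be the vertex where it is attained. Two sides of this triangle cross the axis, so $a$ lies on at least one of them, say $\{a,b\}$. Let $c$ be the third vertex, and let $\{a,b,d\}$ be the neighbouring triangle across this side. Note that (2) is symmetric in $c$ and $d$, so it does not matter which of the two triangles comes first. Since $u(a)$ exceeds both $u(b)$ and $u(c)$, we obtain
$$u(d)=2u(a)-u(c)>u(a)>u(b).$$
So, $\{a,b,d\}$ is peaked and has a larger maximum. This contradiction establishes the claim.

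By the claim, each side of $T_i$ contains a vertex at which $u|_{T_i}$ is maximal. Consecutive triangles share a side, and hence they have the same maximum. So, every $T_i$ has at least two vertices at which $u$ takes its global maximum $n$.

Suppose that there is an octagon. Then $u(a)=u(b)=n$ in (1), and so $u(c)+u(d)=2n+1$. This is impossible. Hence, $S$ is normal.

For $1\leq j\leq n$, set $E_j=\{e:u(e)<j\}$. These sets increase with $j$. They are independent, since each face has two sides with $u=n$. Take $V(E_j)$ to be a collar $\partial M\times[0,j]$, in which the edges are vertical, together with tubes about $E_j$ whose radii increase with $j$. The normal surfaces $H(E_j)$ are then disjoint. An edge $e$ meets $H(E_j)$ twice if $j\leq u(e)$, and misses it otherwise. So, it meets their union $2u(e)$ times. This union is therefore normally isotopic to $S$. $\square$

We will need the following fact from [6] and [7], which also follows quickly from Theorem 4.

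**Corollary 6.** *Any closed connected orientable incompressible surface of positive genus in $M$ is a boundary-parallel torus.*

*Proof.* As $M$ is irreducible, the surface can be made normal. Since $1$ is not an eigenvalue of $\phi$, we have $H_2(M;\mathbb Z)=0$, and so the surface is even. It is therefore some $H(E)$. If $E$ were non-empty, the co-core of a 1-handle of $V(E)$ would be a compression disc. $\square$

## 4. Tunnel systems made of edges

We write a Heegaard splitting of $M$ as $V\cup_H W$, where $V$ is the compression body containing $\partial M$, and $W$ is a handlebody.

**Lemma 7.** *Let $V\cup_HW$ and $V'\cup_{H'}W'$ be Heegaard splittings of $M$, where $V$ is obtained from $V'$ by attaching $k$ 1-handles. Then $H$ is obtained from $H'$ by $k$ stabilisations.*

*Proof.* After $V'$ is shrunk slightly, $H$ is a Heegaard surface for the handlebody $W'$. Any Heegaard surface for a handlebody is obtained from a boundary-parallel surface by stabilisations [18]. $\square$

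There is a second way to raise the genus of a splitting by one. Write $V$ as $\partial M\times[0,2]$ with 1-handles attached to $\partial M\times\{2\}$. Let $\delta=\{p\}\times[1,2]$ be a vertical arc missing these handles. Then
$$(\partial M\times[0,1])\cup \mathcal N(\delta)\cup W$$
is the compression body of a new splitting, the *boundary stabilisation* of $H$. It is the amalgamation of $H$ with the standard genus two surface in $\partial M\times I$, which consists of two parallel tori joined by a vertical tube. In particular, it is well defined up to isotopy [12, Proposition 3.1].

We use a known criterion for a boundary stabilisation to be stabilised (compare [13]). Say that $H$ is *primitive* if, for some essential curve $\mu$ in $\partial M$, the annulus $A=\mu\times[0,2]$ misses the 1-handles and meets some meridian disc $D$ of $W$ transversely in one point. In this case, choose $\delta$ in $A$ and away from $D$. Then $(\mu\times[1,2])-\mathrm{int}\,\mathcal N(\delta)$ and $D$ are discs on opposite sides of the new surface, and they meet once. So, the boundary stabilisation of a primitive surface is stabilised.

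**Lemma 8.** *If $E$ is basic, then $H(E)$ is a primitive Heegaard surface. The basic sets with two elements all give the same genus three surface $H_3$, up to isotopy. If $E$ is basic with one element, the stabilisation of $H(E)$ is $H_3$.*

*Proof.* There are two cases.

*Case 1.* $E$ has two elements.

We may place both edges in one fibre, as arcs with adjacent slopes. They cut this fibre into a disc, which gives a properly embedded disc $D$ in $X(E)$. Cutting $X(E)$ along $D$ leaves a copy of $F\times I$. So, $X(E)$ is a genus three handlebody. Let $\mu$ be a curve in $\partial M$ that crosses the boundary of this fibre once, away from $E$. The vertical annulus over $\mu$ meets $D$ once, and so $H(E)$ is primitive.

If $\{a,b,c\}$ is any Farey triangle, then $\ell_a$, $\ell_b$ and $\ell_c$ cut a fibre into two hexagons. The union of $\partial M$ with one of these hexagons collapses onto $\partial M\cup\ell_a\cup\ell_b$, and also onto $\partial M\cup\ell_a\cup\ell_c$. So, the pairs $\{a,b\}$ and $\{a,c\}$ give isotopic surfaces. Any two Farey edges are related by a sequence of such exchanges, and any two fibres are ambient isotopic. Hence, $H(E)$ is independent of $E$, up to isotopy.

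*Case 2.* $E=\{e\}$.

Place $e$ in a fibre, and cut along this fibre. Then $M$ is $F\times[0,1]$ with each $(z,1)$ glued to $(\psi(z),0)$, for a linear map $\psi$. The edge appears as straight arcs $e_0\times\{0\}$ and $e_1\times\{1\}$, where $\psi(e_1)=e_0$. By Lemma 5, $e_0$ and $e_1$ have adjacent slopes. So they are disjoint, they cut $F$ into a disc, and their endpoints alternate around $\partial F$.

Let $J$ be a component of $\partial F-e_1$. Then $\psi(J)$ is a component of $\partial F-e_0$. As the endpoints alternate, there is a point $p\in J\cap\psi(J)$. Both $p$ and $\psi(p)$ lie in $\psi(J)$. So, after composing $\psi$ with an isotopy supported away from $e_0$, we may assume that $\psi(p)=p$. Then $\{p\}\times[0,1]$ closes up to an essential simple curve $\mu$ in $\partial M-e$.

Let $x_i$ generate the infinite cyclic group $\pi_1(F-e_i,p)$. The loops $x_0$ and $x_1$ are dual to $e_1$ and $e_0$, and so they form a basis of $\pi_1(F,p)$. With suitable orientations, van Kampen's theorem gives
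$$\pi_1(X(E))\cong\pi_1(M-e)=\langle x_0,x_1,\mu\mid \mu x_1\mu^{-1}=x_0\rangle .$$
This is free on $x_1$ and $\mu$. Since $X(E)$ is irreducible, it is a genus two handlebody. The vertical annulus over $\mu$ ends in a simple curve on $\partial X(E)$ that represents a member of a free basis. By a theorem of Zieschang [22], any such curve meets some meridian disc transversely in one point. So, $H(E)$ is primitive.

Finally, consider a face having $e$ as two of its sides. Its third side is a different edge $e'$, because each $T_i$ has vertices on both sides of the axis. Then $\{e,e'\}$ is basic, and Lemma 7 shows that $H(\{e,e'\})=H_3$ is the stabilisation of $H(E)$. $\square$

**Proposition 9.** *If $E$ is independent, then $X(E)$ has incompressible boundary. Hence, any set of edges whose exterior is a handlebody has a basic subset.*

*Proof.* We may assume that $E$ is non-empty, since $\partial M$ is incompressible. As $E$ is independent, the intervals $I_s$ of the slopes representing edges in $E$ are pairwise disjoint. So, the edges of $E$ may be placed in distinct fibres. Moreover, no two of these slopes are adjacent, by Lemma 5(i).

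Each of these fibres meets $X(E)$ in an annulus, whose core has the same slope as the edge in that fibre. Let $A$ be the union of these annuli. It is incompressible, and it cuts $X(E)$ into copies of $F\times I$. The boundary of each such piece $Y$ contains two copies of components of $A$. Their cores $x$ and $y$ represent primitive classes in $H_1(Y)\cong\mathbb Z^2$, with distinct non-adjacent slopes. Thus,
$$|\det(x,y)|\geq2.\tag{3}$$

Suppose that $\partial X(E)$ has a compression disc $D$ in $X(E)$. Choose $D$ transverse to $A$, with $|D\cap A|$ minimal. A closed curve of $D\cap A$ would bound a disc in $A$, and could be removed by surgery along an innermost such disc. If some arc were inessential in $A$, surgery along an outermost one would give two discs with fewer intersections, at least one of them a compression disc. So, $D\cap A$ consists of spanning arcs of $A$.

*Case 1.* $D$ meets $A$.

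An outermost subdisc of $D$ lies in a piece $Y$. It meets one of the two cores, say $x$, in a single point, and misses $y$. Intersection with this subdisc defines a homomorphism $H_1(Y)\to\mathbb Z$ sending $x$ to $\pm1$ and $y$ to $0$. As $y$ is primitive, it generates the kernel. So, $x$ and $y$ form a basis, contrary to (3).

*Case 2.* $D$ misses $A$.

Then $D$ lies in a piece $Y$. It is essential in $Y$. For otherwise $\partial D$ would bound a disc in $\partial Y$. This disc could contain neither $x$ nor $y$, and so it would lie in $\partial X(E)$.

If $D$ is non-separating in $Y$, it defines a non-zero homomorphism $H_1(Y)\to\mathbb Z$ that kills $x$ and $y$. If it is separating, it cuts $Y$ into two solid tori, and so splits $H_1(Y)$ as $\mathbb Z\oplus\mathbb Z$. Each of $x$ and $y$ lies in one of the summands and, being primitive, generates it. Either way, $|\det(x,y)|\leq1$, which again contradicts (3). $\square$

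## 5. Completing the classification

Recall that a Heegaard surface is *strongly irreducible* if any two compression discs on opposite sides of it intersect. We will use the following results.

- An unstabilised Heegaard surface of genus at least two in an irreducible 3-manifold is irreducible. This follows from [21].
- Any irreducible Heegaard surface is the amalgamation of a generalised splitting, whose thin surfaces are incompressible and have no sphere components, and whose thick surfaces are strongly irreducible [19]. The result of amalgamation does not depend on the order in which it is performed. (See [12, §3].)
- Any Heegaard surface for $T^2\times I$ is obtained by stabilisations from either a level torus or the standard genus two surface [3], [18].
- A strongly irreducible Heegaard surface can be isotoped into almost normal form [16], [20]. We use the version for ideal triangulations in [12, §2 and Theorem 4.2]. This applies to the monodromy triangulation, which is geometric by [11], and hence angled.

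**Proposition 10.** *Let $H$ be a Heegaard surface for $M$ that is neither stabilised nor a boundary stabilisation. Then $H$ is isotopic to $H(E)$ for some set $E$ of edges.*

*Proof.* Since $M$ is not a solid torus, $H$ has genus at least two. So, it is irreducible.

*Claim.* $H$ is strongly irreducible.

Express $H$ as the amalgamation of a generalised splitting, as above. By Corollary 6, the components of the thin surfaces are boundary-parallel tori. They cut $M$ into a smaller copy $M_0$ of $M$, and a chain of copies of $T^2\times I$. The thick surface $H_0$ in $M_0$ is strongly irreducible. Amalgamate the other pieces to $M_0$ one at a time, working outwards. Amalgamation with a level torus has no effect, and amalgamation with the standard genus two surface is boundary stabilisation. So, $H$ is obtained from $H_0$ by a sequence of stabilisations and boundary stabilisations. By hypothesis, this sequence is empty, and the claim follows.

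We may therefore assume that $H$ is almost normal. It is separating, and so even. By Theorem 4, its exceptional piece is not an octagon. So, $H$ is obtained from an even normal surface $S$ by attaching a tube. After an isotopy, the core of this tube is a sub-arc $\delta$ of an edge $e$, running between consecutive points of $S\cap e$. By Theorem 4, $S=H(E_1)\cup\dots\cup H(E_n)$, positioned as in §3. As $H$ is connected, $n$ is one or two.

*Case 1.* $n=1$.

The edge $e$ meets $S$ in just two points, and so $\delta=e\cap X(E_1)$. Hence, $H$ is isotopic to $H(E_1\cup\{e\})$, as required.

*Case 2.* $n=2$.

The arc $\delta$ joins $H(E_1)$ to $H(E_2)$. So $e\notin E_2$, and $\delta$ is a vertical arc in $\partial M\times[1,2]$. The side of $H$ containing $\partial M$ is the compression body
$$V=V(E_1)\cup\mathcal N(\delta)\cup X(E_2).$$
The co-core of $\mathcal N(\delta)$ is a disc that cuts off $X(E_2)$ from $V$. Since this piece does not contain $\partial M$, it is a handlebody. So, $H(E_2)$ is a Heegaard surface. Its boundary stabilisation has compression body
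$$V'=(\partial M\times[0,1])\cup\mathcal N(\delta)\cup X(E_2),$$
and $V$ is obtained from $V'$ by attaching a 1-handle along each edge of $E_1$. If $E_1$ is empty, then $H$ is a boundary stabilisation. If not, then $H$ is stabilised, by Lemma 7. Both are contrary to hypothesis. $\square$

*Proof of Theorem 2.* The first statement is part of Lemma 8. We prove the second by induction on the genus of the Heegaard surface $H$.

If $H$ is stabilised, we destabilise it and apply the inductive hypothesis.

Suppose that $H$ is the boundary stabilisation of $H'$. By induction, $H'$ is either stabilised or isotopic to $H(E)$ with $E$ basic. In the first case, $H$ is stabilised, because the stabilisation of $H'$ can be confined to a ball that misses the collar and the vertical arc. In the second case, $H'$ is primitive by Lemma 8, and so again $H$ is stabilised. We are therefore back in the previous situation.

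Otherwise, $H$ is isotopic to some $H(E)$, by Proposition 10. By Proposition 9, $E$ has a basic subset $E'$. As $H$ is not stabilised, Lemma 7 gives $E=E'$. $\square$

*Proof of Theorem 1.* By Theorem 2 and Lemma 8, any Heegaard surface of genus $g\geq3$ is obtained by stabilising $H_3$ exactly $g-3$ times. So it is unique.

The genus two surfaces are the $H(\{e\})$ with $\{e\}$ basic. By the remark after Lemma 5, the number of such edges is as stated in the theorem. It remains to see that distinct edges give non-isotopic surfaces. The compression body $V(\{e\})$ has a unique non-separating compression disc up to isotopy, namely the co-core of its 1-handle. So, $H(\{e\})$ determines $e$ up to proper isotopy. A proper isotopy between two edges lifts to $F\times\mathbb R$, and then projects to a proper homotopy in $F$. Hence, their slopes lie in the same $\phi$-orbit, and the edges are equal. $\square$

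## 6. Dehn fillings

We need a theorem of Rieck and Sedgwick [14]: for all but finitely many Dehn fillings of a one-cusped hyperbolic 3-manifold, the core of the attached solid torus can be isotoped into every Heegaard surface of the filled manifold. The analysis of such surfaces below follows the ideas of [15]. It is short here because of Corollary 6.

*Proof of Theorem 3.* Discard the exceptional slopes of [14], the boundary slopes of $M$, and the slopes for which $M(\alpha)$ is not hyperbolic. These form a finite set, by [8] and Thurston's hyperbolic Dehn surgery theorem. For any remaining $\alpha$, the manifold $M(\alpha)$ is non-Haken. For, an incompressible surface meeting the attached solid torus $U$ minimally would either show that $\alpha$ is a boundary slope, or would lie in $M$. In the latter case it would be parallel to $\partial U$, by Corollary 6, and so be compressible.

Let $V\cup_HW$ be an irreducible splitting of $M(\alpha)$. It has genus at least two. It is strongly irreducible, since Casson and Gordon proved this for all irreducible splittings of closed non-Haken manifolds [4]. Isotope $H$ so that it contains the core $K$ of $U$, and meets $U$ in an annulus. Note that $K$ bounds no embedded disc, as $\partial M$ is incompressible. So, each component of $H\cap M$ has negative Euler characteristic. If $H\cap M$ is incompressible, it is therefore essential, and $H$ is horizontal.

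Suppose instead that $H\cap M$ compresses, say into $V$. Cut $V$ repeatedly along essential discs that miss $K$, each time keeping the component whose boundary contains $K$. This ends with a handlebody $V'$ of smaller, but positive, genus, such that $\partial V'-K$ is incompressible in $V'$. Let $X$ be the closure of $M(\alpha)-V'$.

When $V'$ is shrunk slightly, $H$ becomes a strongly irreducible Heegaard surface for its exterior, and the compression body of this splitting is not a product. A manifold with such a splitting has incompressible boundary [4]. So, $\partial X$ is incompressible in $X$. It follows that $\partial V'\cap M$ is incompressible to both sides. Hence $X\cap M$, which is a copy of $X$, is $\pi_1$-injective in $M$.

A copy of $\partial X$, pushed into the interior of $X\cap M$, is therefore a closed incompressible surface in $M$. By Corollary 6, it is parallel to $\partial M$. So $V'$ is isotopic to $U$, and $H$ is isotopic to a Heegaard surface for $M$. This surface is not stabilised, and so Theorem 2 gives (i).

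A horizontal surface meets $\partial M$ in a boundary slope that has intersection number one with $\alpha$. So, under the hypotheses of (ii), there are no horizontal surfaces. Every Heegaard surface for $M(\alpha)$ is obtained from an irreducible one by stabilisations, and hence is isotopic to a Heegaard surface for $M$. Conversely, every Heegaard surface for $M$ is one for $M(\alpha)$. Since $|\mathrm{tr}\,\phi|>3$, the word of $\phi$ is not $LR$. So, by Theorem 1, $M$ has at most one Heegaard surface of each genus. This proves (ii). $\square$
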